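\documentclass[11pt,a4paper,reqno,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\mb}[1]{[\![#1]\!]}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
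\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Self-adjointness of multimode bosonic Hamiltonians]{Self-adjointness of multimode bosonic Hamiltonians: escape to infinity and small divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A polynomial in bosonic creation and annihilation operators determines a unique dynamics precisely when it is essentially self-adjoint. For typical single-mode polynomials this is decided by inequalities between the coefficients, such as a threshold for a Kerr term. We show that no criterion of this kind exists for two modes, even almost everywhere, and we give a dynamical criterion in its place. For almost every weak quartic coupling between two Kerr oscillators of opposite sign, the values of the Kerr parameter that give essential self-adjointness form, in a whole interval, a nowhere dense set of positive measure. For almost every two-mode polynomial of degree at least three, the operator is essentially self-adjoint with a linear bound on the photon number if and only if the classical flow of its leading part is complete. This happens exactly when the zero-energy surface at infinity consists of Diophantine tori. In any number of modes greater than one, a single attracting orbit at infinity forces an infinite deficiency index. As a consequence, random polynomials of high degree fail to be essentially self-adjoint with probability tending to one. All results hold for arbitrary terms of lower order.
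\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Modes of light interacting in a nonlinear medium or a superconducting circuit are modelled by polynomials in their annihilation and creation operators $a_j,a_j^\dag$. Quadratic polynomials describe linear optics and ordinary squeezing. Terms of higher degree describe wave mixing, Kerr effects and higher-order squeezing, and they are needed for universal computation with continuous variables \cite{LB}. Such a polynomial is first defined on the span $\cD_0$ of the Fock states, and it fixes a time evolution only if it is essentially self-adjoint there. From degree three on this can fail. The difficulty was already met in the first attempts to generalize squeezed states \cite{FNS}.

For one mode the picture is now fairly clear. Fischer, Burgarth and Lonigro \cite{FBL} studied the operators
\begin{equation}\label{eq:one-mode}
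 \xi(a^\dag)^ka^l+\xi^*(a^\dag)^la^k+f(a^\dag a),\qquad k>l,\quad k+l\geq3,
\end{equation}
where $f(n)\geq0$ has an expansion with leading term $\kappa n^{(k+l)/2}$. They proved that \eqref{eq:one-mode} is essentially self-adjoint for $\kappa>2|\xi|$ and has deficiency indices $(k-l,k-l)$ for $\kappa<2|\xi|$, and they proposed the extension to more general bosonic operators as the main problem left open. Later work covers singular limits \cite{FBL2} and light--matter models \cite{FKBL}. A numerical method for arbitrary single-mode polynomials is given in \cite{FSBL}; it produces phase diagrams made of a few regions with sharp boundaries. All these works reduce the operator to a recurrence relation in one index.

For several modes no such reduction exists, unless there are conservation laws. Rudolph et al.\ \cite{Rud} showed that essential self-adjointness is then undecidable in general. Their examples are tailored to encode integer equations, and give no information on typical coefficients. One may therefore still hope that almost every multimode Hamiltonian is governed by thresholds like the one above. If it is not, one would like to know what does govern it.

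A natural candidate is classical completeness, that is, the absence of trajectories reaching infinity in finite time. Colin de Verdi\`ere and Le Bihan \cite{CL} proposed this criterion for second-order operators on closed manifolds and verified it for generic and for conformally flat Lorentzian tori. Taira proved it for operators of real principal type on the circle \cite{Tai} and studied the failure of essential self-adjointness for repulsive Schr\"odinger operators \cite{Tai2}. The flow at infinity used below also appears in the theory of internal waves, where both attractors \cite{CS,CdV,DZ} and Diophantine rotation numbers \cite{CLi} have been studied.

\subsection{Our results}

Let $N$ be the total number operator. We first describe the results for two Kerr oscillators of opposite sign,
\begin{equation}\label{eq:kerr}
 A_\kappa=(a_1^\dag)^2a_1^2-(a_2^\dag)^2a_2^2+\kappa N^2+Q,
\end{equation}
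where $\kappa$ ranges over a compact interval $J\subset(-1,1)$ and $Q$ is a symmetric polynomial of degree four with small quartic coefficients. The terms of lower degree are arbitrary. The Kerr terms have much larger coefficients than the quartic coupling, so the single-mode theory would suggest that $A_\kappa$ is essentially self-adjoint. In fact, for almost every such $Q$, the following hold (Theorem~\ref{thm:cantor}):
\begin{itemize}
\item $A_\kappa$ has deficiency indices $(\infty,\infty)$ for $\kappa$ in an open and dense subset of $J$;
\item $A_\kappa$ is essentially self-adjoint for $\kappa$ in a set of positive measure, and this measure tends to the length of $J$ as the quartic coefficients of $Q$ tend to zero.
\end{itemize}
Hence no finite system of polynomial inequalities, and no algorithm reading finitely many digits of the coefficients, decides essential self-adjointness for almost every two-mode quartic (Corollary~\ref{cor:no-criterion}).

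This is part of a general theory. The leading part of a Hamiltonian is a homogeneous function $p$ on phase space, and its classical flow induces a vector field $X$ on the sphere at infinity. Let $\Sigma$ be the zero set of $p$ on that sphere.
\begin{itemize}
\item For almost every two-mode polynomial of degree $m\geq3$, three properties are equivalent: the flow of $p$ is complete; $\Sigma$ is a union of Diophantine tori; the operator is essentially self-adjoint and obeys the linear bound \eqref{eq:photon} on the photon number (Theorem~\ref{thm:main} and Remark~\ref{rem:odd}).
\item For any number $d\geq2$ of modes, a single attracting equilibrium or cycle of $X$ makes a deficiency index infinite, whatever the flow does elsewhere (Theorem~\ref{thm:escape}). This gives the sharp Kerr threshold of a generic polynomial (Corollary~\ref{cor:threshold}). It also shows that random polynomials of high degree have indices $(\infty,\infty)$ with probability tending to one (Corollary~\ref{cor:random}).
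\end{itemize}
In the first statement the photon bound can be dropped, except possibly when $\Sigma$ has a component of genus at least two, $X$ has no cycles on $\Sigma$, and all its equilibria are saddles. In that case we prove that no self-adjoint extension obeys the bound, but we do not decide essential self-adjointness.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} introduces the operators and their flow at infinity. In Section~\ref{sec:esa} we prove essential self-adjointness for Diophantine tori. Section~\ref{sec:escape} treats attractors, in any number of modes. In Section~\ref{sec:two} we combine the two criteria for two-mode polynomials and discuss examples. Section~\ref{sec:concl} lists the remaining questions, and Appendix~\ref{sec:app} proves a result on circle maps.

\section{Preliminaries}\label{sec:prelim}

We work in $\cH=L^2(\R^d)$ with $a_j=(x_j+\partial_{x_j})/\sqrt2$. The scalar product is antilinear in its first argument. We write $\cS$ for the Schwartz space and $\cH^s$ for the space with norm $\|(N+1)^{s/2}u\|$. Points of phase space are $z=(x,\xi)\in\R^{2d}$, and
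\[
 I_j=\tfrac12(x_j^2+\xi_j^2),\qquad r=(I_1+\dots+I_d)^{1/2},\qquad S=\{r=1\},\qquad \ip z=(1+|z|^2)^{1/2}.
\]
Homogeneous functions are understood to be positively homogeneous and smooth away from the origin.

Let $\Gamma^\mu$ be the class of symbols with $|\partial^\alpha b|\leq C_\alpha\ip z^{\mu-|\alpha|}$. A symbol is \emph{classical} if it has an asymptotic expansion in homogeneous terms of degrees $\mu,\mu-1,\dots$, the first of which is its \emph{principal symbol}. The Weyl quantizations $\Op(b)$ of classical symbols form the class $\Psi^\mu$. We use the following standard facts \cite[Ch.~IV]{Shu}, \cite{NR}.
\begin{enumerate}[(i)]
\item For $b\in\Gamma^\mu$, the norm of $\Op(b):\cH^s\to\cH^{s-\mu}$ is bounded by a seminorm of $b$. Operators of negative order are compact, and elliptic operators have parametrices.
\item Composition corresponds to the Moyal product $\#$. The bracket $\mb{b,c}=\iu(b\#c-c\#b)$ has an expansion in terms $\partial^\alpha b\,\partial^\beta c$ with $|\alpha|=|\beta|$ odd. It starts with $\{b,c\}=\partial_\xi b\cdot\partial_xc-\partial_xb\cdot\partial_\xi c$.
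\item The anti-Wick quantization is $\Op^+(b)=(2\pi)^{-d}\int b(z)\,|\varphi_z\rangle\langle\varphi_z|\,dz$, where $\varphi_z$ is the coherent state at $z$. It preserves positivity and has norm at most $\sup|b|$. Its Weyl symbol is $b*\pi^{-d}\e^{-|z|^2}\sim\sum_j\Delta^jb/(4^jj!)$.
\end{enumerate}
For $\vartheta\in C_c^\infty(\R^{2d}\setminus0)$ and $R\geq1$ we put $\Theta_R(\vartheta)=\Op^+(\vartheta(\cdot/R))$. These operators are estimated by combining the calculus with the observation that
\begin{equation}\label{eq:scale}
 R^\mu\vartheta(\cdot/R)\ \text{ is bounded in }\Gamma^\mu,\ \text{ uniformly in $R$, for every }\mu\in\R.
\end{equation}

\begin{definition}
A \emph{Hamiltonian of order $m$} is an operator $A=\Op(\hat p)$ with domain $\cD_0$, where $\hat p$ is a real classical symbol of integer order $m\geq3$. Its principal symbol is denoted by $p$, and its deficiency indices are $n_\pm=\dim\Ran(A\pm\iu)^\perp$.
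\end{definition}

Every symmetric polynomial of degree $m$ is of this form. One finds $p$ by replacing $a_j$ with $(x_j+\iu\xi_j)/\sqrt2$ in the terms of degree $m$. One may also add a term $f(N)$ with $f(n)\sim\kappa n^{m/2}+\kappa_1n^{(m-1)/2}+\cdots$, which adds $\kappa r^m$ to $p$. In all cases
\begin{equation}\label{eq:domains}
 \cH^m\subset\cD(\bar A),\qquad \cD(A^*)=\{u\in\cH: Au\in\cH\},
\end{equation}
where $Au$ is taken in $\cS'$.

On the classical side, let $\sigma=d\xi\wedge dx$, let $\cE=r\partial_r$, and let $\lambda=\frac12\iota_\cE\sigma$, so that $d\lambda=\sigma$. The Hamiltonian vector field $H_p=\{p,\cdot\}$ satisfies $\iota_{H_p}\sigma=-dp$ and $\lambda(H_p)=\frac m2p$. We call $p$ \emph{complete} if all trajectories of $H_p$ exist for all times. In polar coordinates,
\begin{equation}\label{eq:polar}
 H_p=r^{m-2}(X+g\,\cE),
\end{equation}
with a vector field $X$ and a function $g$ on $S$. Put $h=p|_S$ and $\Sigma=\{h=0\}$. Since $H_p$ preserves $p$ and the volume,
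\begin{equation}\label{eq:div}
 Xh=-mgh,\qquad \operatorname{div}X=-(2d+m-2)g.
\end{equation}
We call $p$ \emph{regular} if $dp\neq0$ on $\Sigma$. Then $\Sigma$ is a closed orientable hypersurface of $S$, possibly empty, and $X$ is tangent to it.

Let $\gamma$ be a zero or a closed orbit of $X$, and let $\bar g$ be the time average of $g$ on $\gamma$. The \emph{exponents} of a zero are the real parts of the eigenvalues of the linearization. Those of a closed orbit are the logarithms of the moduli of the multipliers of its return map, divided by the period. We call $\gamma$ a \emph{sink} if all its exponents are negative, and a \emph{source} if all are positive. Sinks and sources persist under small perturbations of $p$.

\begin{lemma}\label{lem:exponents}
If $\gamma$ is a sink, then $\bar g>0$. If $\bar g\neq0$, then $p$ is not complete. If $\gamma\subset\Sigma$ and $dp\neq0$ on $\gamma$, then the exponent transverse to $\Sigma$ is $-m\bar g$, and the exponents within $\Sigma$ have sum $-(2d-2)\bar g$.
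\end{lemma}

\begin{proof}
The sum of all exponents is the average of $\operatorname{div}X$, so the first and third claims follow from \eqref{eq:div}. Let $s$ be the time of $X$ and $t$ that of $H_p$. A trajectory over $\gamma$ has $\log r=\bar gs+O(1)$ and $dt=r^{2-m}ds$. If $\bar g\neq0$, it reaches infinity at a finite positive or negative time $t$.
\end{proof}

We also need to know how zero-energy trajectories respond to a change of $p$.

\begin{lemma}\label{lem:variation}
Let $p_\eta$ be a smooth family of homogeneous functions of degree $m$, and $z_\eta(t)$ a smooth family of trajectories of $H_{p_\eta}$ with $p_\eta(z_\eta)=0$. Then
\[
 \frac{d}{dt}\lambda(\partial_\eta z_\eta)=(\partial_\eta p_\eta)(z_\eta).
\]
\end{lemma}

\begin{proof}
Write $\zeta=\partial_\eta z_\eta$ and $q=\partial_\eta p_\eta$. The energy constraint gives $dp(\zeta)=-q$. By Euler's identity,
\[
 \frac d{dt}\sigma(z,\zeta)=\sigma(H_p,\zeta)+\sigma(z,DH_p\,\zeta+H_q)=-dp(\zeta)+(m-1)\,dp(\zeta)+mq=2q.\qedhere
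\]
\end{proof}

\section{Essentially self-adjoint Hamiltonians}\label{sec:esa}

\begin{definition}
A self-adjoint extension $\tilde A$ of $A$ obeys the \emph{photon bound} if there is a constant $C$ such that, for all $\psi\in\cS$ and $t\in\R$,
\begin{equation}\label{eq:photon}
 \|(N+1)\e^{-\iu t\tilde A}\psi\|\leq C\|(N+1)\psi\|+C|t|\bigl(\|A\psi\|+\|\psi\|\bigr).
\end{equation}
\end{definition}

We start with a commutator criterion. It asks for a modified number operator that is conserved up to a multiple of $A$.

\begin{lemma}\label{lem:intertwine}
Let $K_1,K_2\in\Psi^2$ have a strictly positive principal symbol, and suppose that $K_2-K_1$ and $E=K_2A-AK_1$ belong to $\Psi^0$. Then $A$ is essentially self-adjoint and $\bar A$ obeys the photon bound.
\end{lemma}

\begin{proof}
By G\r{a}rding's inequality and ellipticity, after adding the same constant to both operators, $K_1$ and $K_2$ are maximal accretive on $\cH^2$. Thus $W_j=(1+\eps K_j)^{-1}$ is a contraction that tends strongly to $1$ as $\eps\downarrow0$. By elliptic regularity, $W_j$ maps $\cH^s$ into $\cH^{s+2}$ for $s\geq0$, and $1+\eps K_j$ is injective on $\cS'$. For $u\in\cD(A^*)$ we have $(1+\eps K_2)AW_1u=Au+\eps EW_1u$ in $\cS'$, and hence
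\begin{equation}\label{eq:AW}
 AW_1u=W_2Au+\eps W_2EW_1u.
\end{equation}
So $W_1$ is uniformly bounded on $\cD(A^*)$ with the graph norm, and tends strongly to $1$ there. The vectors $W_1^mu\in\cH^{2m}$ therefore converge to $u$ in the graph norm. By \eqref{eq:domains}, $A^*=\bar A$.

The bounded operator $B_\eps=K_1W_1=(1-W_1)/\eps$ preserves $\cD(\bar A)$, and \eqref{eq:AW} gives
\[
 [\bar A,B_\eps]=W_2(K_2-K_1)W_1\bar A-W_2EW_1.
\]
Differentiating $\e^{\iu t\bar A}B_\eps\e^{-\iu t\bar A}\psi$ and integrating, we obtain $\|B_\eps\e^{-\iu t\bar A}\psi\|\leq\|K_1\psi\|+C|t|(\|A\psi\|+\|\psi\|)$, uniformly in $\eps$. Let $\eps\downarrow0$ and use that $K_1$ is closed and elliptic.
\end{proof}

For $\Sigma=\emptyset$ the lemma applies with $K_1=N$, because $[A,N]$ can be divided by the elliptic operator $A$. In two modes there is a second way to satisfy it. Recall that $\alpha\in\R$ is \emph{Diophantine} if $|j_1+\alpha j_2|\geq c|j|^{-M}$ for some $c,M>0$ and all $j\in\Z^2\setminus0$. Almost every real number is Diophantine.

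\begin{definition}
Let $d=2$ and let $p$ be regular. A component $T$ of $\Sigma$ is a \emph{Diophantine torus} if it has global smooth coordinates $\theta\in(\R/2\pi\Z)^2$ in which $X$ is a nowhere vanishing multiple of $\partial_{\theta_1}+\alpha\partial_{\theta_2}$, with $\alpha$ Diophantine.
\end{definition}

In the next three lemmas we fix such a torus and write $\cC=\R_+T$ for the cone over it.

\begin{lemma}\label{lem:coordinates}
On a conic neighbourhood $\mathcal U$ of $\cC$ there are functions $\tau$ and $k>0$ of degree $2$, and multivalued functions $\theta_1,y$ of degree $0$ with single-valued differentials, such that
\[
 \sigma=d\tau\wedge d\theta_1+dk\wedge dy,\qquad p=\beta\tau,\qquad \cC=\{\tau=0\},
\]
with $\beta$ nowhere zero. In the coordinates $(k,\theta)$ on $\cC$ we have $H_\tau=\partial_{\theta_1}+\alpha\partial_{\theta_2}$.
\end{lemma}

\begin{proof}
The restriction of $\lambda$ to $\cC$ annihilates $\cE$ and $H_p$. It vanishes nowhere, since the kernel of $\sigma|_\cC$ is spanned by $H_p$, which is not parallel to $\cE$. Hence $\lambda|_\cC=k\,dy$, where $y=\pm(\theta_2-\alpha\theta_1)$ and $k>0$ has degree $2$. It follows that $\sigma|_\cC=dk\wedge dy$ and $H_pk=0$.

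Extend $\theta_1$ to a circle-valued function of degree $0$ near $\cC$. The field $H_{\theta_1}$ has degree $-2$ and is transverse to $\cC$, since $H_{\theta_1}p=-H_p\theta_1\neq0$. Extend $k$ and $y$ as constants along its flow, and define $\tau$ by $H_{\theta_1}\tau=-1$ and $\tau|_\cC=0$. By homogeneity and compactness of $T$, this defines them on a set $\mathcal U=\{|\tau|<\eps k\}$. The closed forms $\sigma$ and $d\tau\wedge d\theta_1+dk\wedge dy$ have the same contraction with $H_{\theta_1}$ and the same restriction to $\cC$, so they coincide. Regularity gives $p=\beta\tau$ with $\beta\neq0$ for small $\eps$. Finally, on $\cC$ the field $H_\tau$ is parallel to $H_p$, and $H_\tau\theta_1=1$.
\end{proof}

A \emph{formal symbol} on $\mathcal U$ is a formal series of complex homogeneous functions of decreasing integer degrees. Formal symbols form an associative algebra under the Moyal expansion, and those with nowhere vanishing leading term are invertible. The next lemma uses the usual proof of the quantum Darboux theorem, cf.\ \cite{Fed}. Homogeneity removes the cohomological obstruction.

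\begin{lemma}\label{lem:darboux}
There are formal symbols $\hat\tau,\hat k$ on $\mathcal U$, with leading terms $\tau,k$, such that $\mb{\hat\tau,\hat k}=0$.
\end{lemma}

\begin{proof}
Let $(u^1,\dots,u^4)=(\theta_1,\tau,y,k)$, with degrees $d_i\in\{0,2\}$. The brackets $\{u^i,u^j\}$ are constant, so the fields $H_i=H_{u^i}$ form a commuting frame on $\mathcal U$. Suppose that the $\hat u^i$ differ from the $u^i$ by single-valued terms of lower degree, and that
\[
 \mb{\hat u^i,\hat u^j}=\{u^i,u^j\}+f^{ij}+(\text{terms of lower degree}),\qquad \deg f^{ij}=d_i+d_j-2-n,
\]
with $n\geq4$. This holds with $n=4$ for $\hat u^i=u^i$. The brackets involve only derivatives, so they are single-valued.

The leading part of the Jacobi identity says that the cyclic sum of $H_if^{jl}$ vanishes. Thus the two-form $\omega$ defined by $\omega(H_i,H_j)=f^{ij}$ is closed. Since $[\cE,H_i]=(d_i-2)H_i$, its Lie derivative along $\cE$ is $(2-n)\omega$. By Cartan's formula, $\omega=d\zeta$ with $\zeta=\iota_\cE\omega/(2-n)$. The functions $\zeta^i=\zeta(H_i)$ have degree $d_i-n$ and satisfy $f^{ij}=\{u^i,\zeta^j\}+\{\zeta^i,u^j\}$. Replacing $\hat u^i$ by $\hat u^i-\zeta^i$ therefore increases $n$ by one. The iteration converges formally, and $\{\tau,k\}=0$.
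\end{proof}

We now construct a normal form, in the spirit of the quantum Birkhoff normal form near a Diophantine torus \cite{HSV}. This is the only step in this section that uses the arithmetic of $\alpha$.

\begin{lemma}\label{lem:normal}
The pair in Lemma~\ref{lem:darboux} can be chosen so that $\hat p=\hat\beta\#\hat\tau$ on $\mathcal U$, where $\hat\beta$ is a formal symbol with leading term $\beta$.
\end{lemma}

\begin{proof}
The symbol $\hat k$ has a formal square root $\hat k^{1/2}$ with leading term $k^{1/2}$. This root commutes with $\hat\tau$: if $\mb{\hat\tau,\hat k^{1/2}}$ had a nonzero leading term $f$, then $\mb{\hat\tau,\hat k}$ would have the leading term $2k^{1/2}f$.

Suppose that $\hat p-\hat\beta\#\hat\tau$ has order at most $m-n$, with $n\geq1$. For $n=1$ this holds with $\hat\beta=\beta$. Write the term of degree $m-n$ as $\beta w$, so that $w|_\cC=k^{1-n/2}w_0(\theta)$. Since $\alpha$ is Diophantine, Fourier series give a constant $\mu$ and a smooth function $v_0$ with $w_0=\mu+(\partial_{\theta_1}+\alpha\partial_{\theta_2})v_0$. Let $v$ be an extension of $k^{1-n/2}v_0$ to $\mathcal U$, of degree $2-n$. Then
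\[
 w=\mu k^{1-n/2}+\{\tau,v\}+q\tau
\]
for a smooth function $q$ of degree $-n$. The derivation $\ad v=\mb{v,\cdot}$ lowers orders by $n$, so $\e^{-\ad v}$ is an automorphism of the algebra. Make the replacements
\[
 \hat\tau\to\e^{-\ad v}\bigl(\hat\tau+\mu\hat k^{1-n/2}\bigr),\qquad \hat k\to\e^{-\ad v}\hat k,\qquad \hat\beta\to\hat\beta+\beta q.
\]
The new pair still commutes, and $\hat\beta\#\hat\tau$ has changed by $\beta w$ plus terms of lower order. This increases $n$ by one. The corrections have relative order $-n$, so the iteration converges formally.
\end{proof}

\begin{proposition}\label{prop:esa}
Let $d=2$, let $p$ be regular, and suppose that every component of $\Sigma$ is a Diophantine torus. Then every Hamiltonian $A$ with principal symbol $p$ is essentially self-adjoint, and $\bar A$ obeys the photon bound.
\end{proposition}

\begin{proof}
Using homogeneous cutoffs, choose a formal symbol $\hat k$ on $\R^4\setminus0$ with positive leading term that agrees near each cone with the one from Lemma~\ref{lem:normal}. We claim that
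\[
 \hat p\#\hat k-\hat k\#\hat p=\hat q\#\hat p
\]
for a formal symbol $\hat q$ of order $0$. Near a cone, take $\hat q=\hat\beta\#\hat k\#\hat\beta^{-1}-\hat k$. On $\{p\neq0\}$ the symbol $\hat p$ is invertible and the equation determines $\hat q$ uniquely, so the definitions agree on overlaps. Let $K_1$ and $K_2$ be quantizations of asymptotic sums of $\hat k$ and $\hat k+\hat q$. Then $K_2A-AK_1$ is smoothing, and Lemma~\ref{lem:intertwine} applies.
\end{proof}

In the other direction, the photon bound has a classical consequence in any number of modes. The proof is a classical limit along coherent states, as in \cite{Hep}.

\begin{proposition}\label{prop:converse}
If some self-adjoint extension $\tilde A$ of $A$ obeys the photon bound, then $p$ is complete.
\end{proposition}

\begin{proof}
Let $z(s)\neq0$ be a trajectory of $H_p$, defined for $s$ between $0$ and $s_1$. Choose a smooth $\vartheta_0$ with $0\leq\vartheta_0\leq1$, with $\vartheta_0(z(0))=1$ and with small support. Let $\vartheta_s$ solve $\partial_s\vartheta_s+\{p,\vartheta_s\}=0$. By \eqref{eq:scale}, in operator norm and uniformly in $s$,
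\begin{gather*}
 \partial_s\Theta_R(\vartheta_s)+R^{2-m}\,\iu[A,\Theta_R(\vartheta_s)]=O(R^{-1}),\\
 \Theta_R(\vartheta_s)=R^{-2}\Theta_R(\vartheta_s/r^2)(N+1)+O(R^{-1}).
\end{gather*}
Put $\psi_s=\exp(-\iu sR^{2-m}\tilde A)\varphi_{Rz(0)}$. Since $\Theta_R(\vartheta_s)$ maps $\cS'$ into $\cS$, we may differentiate its expectation in $\psi_s$. The first relation shows that this expectation is $1+o(1)$ as $R\to\infty$. The second then gives
\[
 1+o(1)\leq R^{-2}\sup(\vartheta_{s_1}/r^2)\,\|(N+1)\psi_{s_1}\|.
\]
We have $\|(N+1)\psi_0\|=O(R^2)$ and $\|A\psi_0\|=O(R^m)$. So \eqref{eq:photon} bounds the last norm by $C'R^2(1+|s_1|)$, where $C'$ depends on $z(0)$ but not on $s_1$ or $\vartheta_0$. Letting $R\to\infty$ and shrinking the support of $\vartheta_0$, we find $r(z(s_1))^2\leq C'(1+|s_1|)$. This excludes escape in finite time.
\end{proof}

\section{Hamiltonians with infinite deficiency indices}\label{sec:escape}

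In this section the number of modes is arbitrary. The following condition is a local version of the escape functions used in \cite{CdV}.

\begin{definition}\label{def:escape}
The symbol $p$ has an \emph{escape region} if there are real functions $\ell,\phi\in C^\infty(S)$ such that $\{\ell<0\}$ is nonempty and
\[
 X\ell<0\ \text{ on }\{\ell=0\},\qquad g+X\phi>0\ \text{ on }\{\ell\leq0\}.
\]
\end{definition}

\begin{lemma}\label{lem:sink}
If $X$ has a sink $\gamma$, then $p$ has an escape region.
\end{lemma}

\begin{proof}
Let $\Phi_s$ be the flow of $X$, and let $L$ be the period of $\gamma$, with $L=1$ for a zero. For $\phi=\int_0^L(1-s/L)\,g\circ\Phi_s\,ds$ we have $g+X\phi=L^{-1}\int_0^Lg\circ\Phi_s\,ds$. On $\gamma$ this equals $\bar g$, which is positive by Lemma~\ref{lem:exponents}. Take for $\{\ell\leq0\}$ a small sublevel set of a smooth Lyapunov function of $\gamma$.
\end{proof}

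\subsection{A lifetime operator}

Assume that $p$ has an escape region. We construct an observable that measures the time left before escape. It plays the role of the Lyapunov function in Khasminskii's explosion test for diffusions \cite{Kha}.

Extend $\ell$ and $\phi$ with degree $0$. Choose $\delta>0$ such that $\{\ell<-\delta\}$ is nonempty and $X\ell<0$ on $\{-\delta\leq\ell\leq0\}$. Let $\chi$ be equal to $0$ on $(-\infty,-\delta]$ and to $1$ on $[0,\infty)$, with $\chi'(s)=c\exp\bigl(1/(s(s+\delta))\bigr)$ in between. Then
\begin{equation}\label{eq:flat}
 |\chi^{(j)}|\leq C_{j,\eps}(\chi')^{1-\eps}\qquad(j\geq1,\ 0<\eps<1).
\end{equation}
Choose smooth symbols $b_0\geq0$ and $b_1>0$ with
\[
 b_0=\chi(\ell),\qquad b_1=(r\e^{\phi})^{2-m}\qquad\text{for }r\geq1.
\]
The commutator of $A$ with $\Op^+(b_0)$ has order $m-2$ and a principal symbol of fixed sign. For large $m$ the sharp G\r{a}rding inequality leaves an unbounded error, so we use \eqref{eq:flat} instead.

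\begin{lemma}\label{lem:cutoff}
There is a constant $C_0$ such that $\iu[A,\Op^+(b_0)]\leq C_0$ on $\cS$.
\end{lemma}

\begin{proof}
Let $f$ be the real Weyl symbol of $1-\iu[A,\Op^+(b_0)]$. Every term in the expansion of the commutator contains a derivative of $b_0$. Hence, for $r\geq1$,
\[
 f=1-r^{m-2}\chi'(\ell)X\ell+\sum_{j=1}^M\chi^{(j)}(\ell)f_j+f_0,\qquad f_j\in\Gamma^{m-3}\ (j\geq1),\quad f_0\in\Gamma^{-1}.
\]
Let $w\geq1$ be smooth and equal to $1+r^{m-2}\chi'(\ell)$ for $r\geq1$. Taking $\eps=1/(2m)$ in \eqref{eq:flat} gives $r^{m-2}|\chi^{(j)}(\ell)|\leq C_jwr^{1/2}$. It follows that $f\geq cw$ for large $r$, and that $|\partial^\alpha f|\leq C_\alpha w\ip z^{-|\alpha|/2}$ for all $\alpha$. Changing $f$ on a compact set changes $\Op(f)$ by a bounded operator, so we may assume that $f\geq cw$ everywhere.

For a weight $v$, let $\mathcal M(v)$ be the class of symbols with $|\partial^\alpha b|\leq C_\alpha v\ip z^{-|\alpha|/2}$. The weights used below lie between two powers of $\ip z$. The corresponding symbols thus belong to Shubin's classes $\Gamma^\mu_{1/2}$, in which the Moyal expansion holds with remainders of arbitrarily negative order \cite[\S23]{Shu}. Each term of the expansion gains a factor $\ip z^{-1}$ over the previous one.

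Start with $\beta=\sqrt f\in\mathcal M(w^{1/2})$, for which $f-\beta\#\beta\in\mathcal M(w\ip z^{-1})$. If $\beta$ is real, $\beta-\sqrt f\in\mathcal M(w^{1/2}\ip z^{-1})$ and $f-\beta\#\beta\in\mathcal M(w\ip z^{-n})$, then adding $(f-\beta\#\beta)/(2\sqrt f)$ to $\beta$ preserves the first two properties and increases $n$ by one. Once $n\geq m-2$, the error lies in $\Gamma^0_{1/2}$ and has a bounded quantization. Therefore $\Op(f)\geq\Op(\beta)^2-C\geq-C$.
\end{proof}

\begin{lemma}\label{lem:lifetime}
There are $C_1,C>0$ such that the bounded positive operator $G=\Op^+(b_0+C_1b_1)$ satisfies
\begin{equation}\label{eq:lifetime}
 \iu\ip{\bar Au,Gu}-\iu\ip{Gu,\bar Au}\leq-\|u\|^2+C\ip{u,Gu}\qquad\text{for all }u\in\cD(\bar A).
\end{equation}
\end{lemma}

\begin{proof}
The operator $D=C_1\iu[A,\Op^+(b_1)]-C_2G+C_0+2$ belongs to $\Psi^0$ and has principal symbol
\[
 -C_1(m-2)\e^{(2-m)\phi}(g+X\phi)-C_2\chi(\ell)+C_0+2.
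\]
Choose $C_1$ so that this is negative on $\{\ell\leq0\}$ for all $C_2\geq0$, and then $C_2$ so that it is negative everywhere. Taking a square root of the principal symbol of $-D$ shows that $D\leq K$ for a compact self-adjoint operator $K$.

Since $b_1>0$, the operator $G$ is injective. Hence $K\leq1+C_3G$ for some $C_3$. Otherwise there would be unit vectors with $\ip{u_n,Ku_n}>1+n\ip{u_n,Gu_n}$; then $G^{1/2}u_n\to0$, so $u_n\to0$ weakly and $Ku_n\to0$, which is absurd. Together with Lemma~\ref{lem:cutoff}, this gives $\iu[A,G]\leq-1+(C_2+C_3)G$ on $\cS$. Both sides of \eqref{eq:lifetime} are continuous in the graph norm.
\end{proof}

\subsection{Counting the escaping states}

At radius $R$ there are about $R^{2d}$ states with energy at most of order $R^m$ and lifetime of order $R^{2-m}$. One deficiency channel can absorb only about $R^m\cdot R^{2-m}=R^2$ of them. We now make this count precise.

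\begin{lemma}\label{lem:subspace}
There are $c,C'>0$ and, for all large $R$, subspaces $V_R\subset\cS$ with $\dim V_R\geq cR^{2d}$ on which
\[
 \|Av\|\leq C'R^m\|v\|,\qquad \|Gv\|\leq C'R^{2-m}\|v\|.
\]
\end{lemma}

\begin{proof}
Take a nonzero smooth $\vartheta$ with $0\leq\vartheta\leq1$ and compact support in $\{\ell<-\delta,\ r>1\}$. Put $\Theta=\Theta_R(\vartheta)$. Then $0\leq\Theta\leq1$, $\tr\Theta=c_1R^{2d}$ and $\tr\Theta^2=(c_2+o(1))R^{2d}$, where $c_j=(2\pi)^{-d}\int\vartheta^j$. Let $V_R$ be the span of the eigenvectors of $\Theta$ with eigenvalue at least $\eps=c_2/(2c_1)$. The inequality $\tr\Theta^2\leq\dim V_R+\eps\tr\Theta$ gives the lower bound on the dimension.

Every $v\in V_R$ has the form $\Theta v'$ with $\|v'\|\leq\|v\|/\eps$, and so lies in $\cS$. By \eqref{eq:scale}, $\|A\Theta\|=O(R^m)$ and $\|\Op^+(b_1)\Theta\|=O(R^{2-m})$. The supports of $b_0$ and $\vartheta(\cdot/R)$ are disjoint, so $\|\Op^+(b_0)\Theta\|$ decays faster than any power of $R$.
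\end{proof}

\begin{theorem}\label{thm:escape}
Let $A$ be a Hamiltonian whose principal symbol has an escape region; for instance, let $X$ have a sink. Then $n_-=\infty$ if $d\geq2$, and $n_-\geq1$ if $d=1$. If $X$ has a source, the same holds for $n_+$.
\end{theorem}

\begin{proof}
Let $R$ be large, and put $\Lambda=C'R^m$ and $L=\lceil4C'^2R^2\rceil+1$. We show that $Ln_-\geq\dim V_R$. Letting $R\to\infty$ then proves the first claim, and the second follows by passing to $-A$.

Suppose that $Ln_-<\dim V_R$. The Cayley transform $(\bar A+\iu\Lambda)(\bar A-\iu\Lambda)^{-1}$ is defined on a subspace of codimension $n_-$, so its $L$th power is defined on a subspace of codimension at most $Ln_-$. Hence there are a unit vector $v_0\in V_R$ and vectors $u_j\in\cD(\bar A)$ with
\[
 v_j=(\bar A-\iu\Lambda)u_j,\qquad v_{j+1}=(\bar A+\iu\Lambda)u_j\qquad(0\leq j<L).
\]
Pair the identity $\bar A(u_{j+1}-u_j)=\iu\Lambda(u_{j+1}+u_j)$ with $u_{j+1}-u_j$ and take imaginary parts. This gives $\|u_{j+1}\|=\|u_j\|$. Moreover $1=\ip{(A+\iu\Lambda)v_0,u_0}\leq2\Lambda\|u_0\|$. Thus $\|\Lambda u_j\|\geq\frac12$ for all $j$.

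Put $\gamma_j=\ip{v_j,Gv_j}\geq0$. Since $\Lambda u_j=(v_{j+1}-v_j)/(2\iu)$, we have $\Lambda^2\ip{u_j,Gu_j}\leq(\gamma_j+\gamma_{j+1})/2$. Expanding $\gamma_{j+1}-\gamma_j$ gives $2\Lambda$ times the left side of \eqref{eq:lifetime} at $u_j$. Therefore
\[
 \gamma_{j+1}-\gamma_j\leq\frac2\Lambda\Bigl(-\frac14+\frac C2(\gamma_j+\gamma_{j+1})\Bigr),
 \quad\text{that is,}\quad
 \Bigl(1-\frac C\Lambda\Bigr)(\gamma_{j+1}-\gamma_j)\leq\frac2\Lambda\Bigl(C\gamma_j-\frac14\Bigr).
\]
For large $R$ we have $\Lambda>C$ and $C\gamma_0\leq CC'R^{2-m}\leq\frac18$. By induction, $\gamma_{j+1}\leq\gamma_j-1/(4\Lambda)$ for all $j<L$. Then $\gamma_L\leq C'R^{2-m}-L/(4\Lambda)<0$, a contradiction.
\end{proof}

\subsection{Convex components}

Sinks can often be read off from the shape of $\Sigma$. Let $d\geq2$. We say that $p$ has an \emph{oval} if, in some affine hyperplane not containing the origin, its zero set contains a closed convex hypersurface of positive curvature on which $dp\neq0$.

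\begin{proposition}\label{prop:oval}
If $p$ has an oval, then $X$ has a sink and a source. Every Hamiltonian with principal symbol $p$ then has deficiency indices $(\infty,\infty)$.
\end{proposition}

\begin{proof}
The oval projects to a sphere $\Sigma_0\subset\Sigma$ of dimension $2d-2$. At a zero $z_0\in\Sigma_0$ of $X$ we have $H_p(z_0)=gz_0$ with $g\neq0$. So $\ker dp(z_0)$ is the symplectic orthogonal of $z_0$, and $T_{z_0}\Sigma_0\cong\ker dp(z_0)/\R z_0$ is a symplectic space. On this space the linearization of $X$ is $M-g$, where $M$ is the Hamiltonian matrix of the Hessian of $p$. The Hessian is definite there by the curvature assumption, so $M$ has imaginary spectrum. By Lemma~\ref{lem:exponents}, $z_0$ is a sink if $g>0$ and a source if $g<0$. In both cases its index in $\Sigma_0$ is $1$. By the Poincar\'e--Hopf theorem there are exactly two zeros.

The zeros and the signs of $g$ depend only on the cooriented cone over the oval. Deform the oval to an ellipsoid through positively curved ovals, by interpolating support functions. The two zeros stay nondegenerate and keep their signs. At the end the cone is one half of the null cone of a nondegenerate quadratic form, and the zeros correspond to the real eigendirections of its Hamiltonian matrix. The eigenvalues of that matrix come in opposite pairs, so the two signs are opposite. Now apply Theorem~\ref{thm:escape}.
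\end{proof}

\begin{corollary}\label{cor:threshold}
Let $d\geq2$, and suppose that $h$ attains its minimum $-\kappa_c$ at a nondegenerate critical point, as it does for almost every polynomial. Then $A+\kappa N^{m/2}$ is essentially self-adjoint for $\kappa>\kappa_c$, and has deficiency indices $(\infty,\infty)$ for all $\kappa<\kappa_c$ close enough to $\kappa_c$.
\end{corollary}

\begin{proof}
For $\kappa>\kappa_c$ the symbol $p+\kappa r^m$ is elliptic. For $\kappa$ slightly smaller it has an oval, because the level sets of $p/r^m$ near a nondegenerate minimum, in an affine chart, are convex with positive curvature.
\end{proof}

The next argument is a simple form of the barrier method of Nazarov and Sodin \cite{NS}.

\begin{corollary}\label{cor:random}
Fix $d\geq2$ and let $p=\sum_{|\alpha|=m}\sqrt{m!/\alpha!}\;c_\alpha z^\alpha$, with independent standard real Gaussians $c_\alpha$. With probability tending to one as $m\to\infty$, every Hamiltonian with principal symbol $p$ has deficiency indices $(\infty,\infty)$.
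\end{corollary}

\begin{proof}
Fix Euclidean unit vectors $e_1,\dots,e_M$, no two of them parallel, and consider the functions $u\mapsto p(e_i+u/\sqrt m)$ on $e_i^\perp$. The covariance of $p$ is $(z\cdot z')^m$. So the covariance of each of these functions tends to $\e^{u\cdot u'}$ and their mutual covariances tend to zero, locally uniformly for complex $u,u'$. Hence they converge jointly in law, in $C^2(\{|u|\leq2\})$, to independent copies of $\sum_\alpha c_\alpha u^\alpha/\sqrt{\alpha!}$. All functions in a small open $C^2$-neighbourhood of $|u|^2-1$ have an oval, and the limit law gives this neighbourhood a probability $\pi_0>0$. The lower limit of the probability that $p$ has an oval is therefore at least $1-(1-\pi_0)^M$, and $M$ is arbitrary.
\end{proof}

\section{Two-mode polynomials and examples}\label{sec:two}

We now take $d=2$. Let $\cP_m$ be the space of real homogeneous polynomials of degree $m$ on $\R^4$, and let $\cV_m=\cP_m+\R r^m$. These are the principal symbols of polynomials with a field term $\kappa N^{m/2}$, as in \eqref{eq:one-mode}. For even $m$ we have $\cV_m=\cP_m$. The words ``almost every'' refer to Lebesgue measure.

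\subsection{Families of circle maps}

Let $\Pi:\R\to\R$ be the lift of a smooth orientation-preserving diffeomorphism of $\R/\Z$. Its rotation number $\lim_n\Pi^n(0)/n$ is continuous and monotone in $\Pi$, and is rational exactly when there is a periodic point. We use two linearization theorems, for a Diophantine number $\alpha$.
\begin{enumerate}[label=(L\arabic*)]
\item If $\Pi$ has rotation number $\alpha$, it is smoothly conjugate to $x\mapsto x+\alpha$ \cite{Her,Yoc}.
\item If maps $\Pi_n$ with rotation number $\alpha$ converge to $x\mapsto x+\alpha$ in $C^\infty$, the conjugacies can be chosen to converge to the identity in $C^1$ \cite{Arn}, \cite[Annexe]{Her}.
\end{enumerate}
The next statement is due to Tsujii \cite{Tsu} for families of the form $\Pi+t$; see also \cite{Mat}. We need it for general monotone families, and prove it in Appendix~\ref{sec:app}.

\begin{proposition}\label{prop:circle}
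Let $\Pi_t$ be a smooth family of such lifts with $\partial_t\Pi_t>0$, and let $\rho(t)$ be the rotation number. Then $\rho(t)$ is rational or Diophantine for almost every $t$, and it is rational for a dense set of $t$.
\end{proposition}

The Kerr parameter always produces a monotone family. This reflects the fact, familiar from the theory of characteristic foliations \cite{Gir}, that $\lambda$ is a contact form on $S$. Write $X_\kappa$ and $\Sigma_\kappa=\{h=-\kappa\}$ for the objects associated with $p+\kappa r^m$.

\begin{lemma}\label{lem:monotone}
Let $p+\kappa_0r^m$ be regular, and let $c$ be an embedded compact arc or circle in $\Sigma_{\kappa_0}$ transverse to $X_{\kappa_0}$. Then $c$ extends to a smooth family of parametrized transversals $c_\kappa\subset\Sigma_\kappa$, for $\kappa$ near $\kappa_0$, whose return maps satisfy $\partial_\kappa\Pi_\kappa>0$.
\end{lemma}

\begin{proof}
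Along $c$ the fields $H_{p+\kappa_0r^m}$ and $\cE$ are independent, so $dh$ and $\lambda$ are independent on $TS$. Choose a vector field $Y$ on $S$ near $c$ with $\lambda(Y)=0$ and $Yh=-1$, and let its flow carry $c$ to $c_\kappa$. The kernel of $\lambda$ on $T\Sigma_\kappa$ is spanned by $X_\kappa$, so we can orient $c$ in such a way that $\lambda(\partial_xc_\kappa)>0$.

The Hamiltonian trajectory starting at $c_\kappa(x)$ reaches a point $R_\kappa c_\kappa(\Pi_\kappa(x))$ at a time $t_\kappa>0$. Differentiate with respect to $\kappa$ and apply $\lambda$, which annihilates $Y$, $\cE$ and the Hamiltonian field. Lemma~\ref{lem:variation} gives
\[
 R_\kappa^2\,\lambda(\partial_xc_\kappa)\,\partial_\kappa\Pi_\kappa(x)=\int_0^{t_\kappa}r^m\,dt>0.\qedhere
\]
\end{proof}

\subsection{Almost every two-mode Hamiltonian}

\begin{lemma}\label{lem:generic}
Almost every $p\in\cV_m$ has the following properties:
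\begin{enumerate}[(i)]
\item $p$ is regular and all zeros of $X$ are nondegenerate;
\item every closed orbit of $X$ in $\Sigma$ is a sink or a source;
\item every component of $\Sigma$ without zeros and closed orbits is a Diophantine torus.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $z\in S$ the linear maps $p\mapsto h(z)$ and $p\mapsto X(z)$ are surjective, so (i) follows from parametric transversality. Among regular symbols, (ii) and (iii) define Borel sets. By Fubini's theorem it suffices to prove them on each line $p+\kappa r^m$, for almost every $\kappa$ at which the symbol is regular.

Near a closed orbit, Lemma~\ref{lem:monotone} shows that the solutions of $\Pi_\kappa(x)=x$ form a graph $\kappa=t(x)$. The multiplier $\partial_x\Pi_\kappa(x)$ is positive, and equals $1$ exactly when $t'(x)=0$. The set of triples formed by a parameter, a periodic point and a period is second countable, so countably many such graphs account for all closed orbits. By Sard's theorem, for almost every $\kappa$ no closed orbit has multiplier $1$. By Lemma~\ref{lem:exponents}, the two exponents of each closed orbit are then nonzero and of the same sign. This proves (ii).

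A component of $\Sigma_{\kappa_0}$ without zeros is a torus. If it has no closed orbit either, it has a closed transversal that meets every half-orbit \cite[\S14.2]{KH}. This persists for $\kappa$ in an open interval around $\kappa_0$, and countably many such families contain all the components in question. By Lemma~\ref{lem:monotone} and Proposition~\ref{prop:circle}, for almost every $\kappa$ the rotation number of the return map is rational or Diophantine. In the first case there is a closed orbit. In the second, (L1) shows that the flow is, up to a time change, the suspension of a Diophantine rotation.
\end{proof}

\begin{theorem}\label{thm:main}
Let $m\geq3$. For almost every $p\in\cV_m$, and every Hamiltonian $A$ with principal symbol $p$, the following are equivalent:
\begin{enumerate}[(a)]
\item $p$ is complete;
\item $\Sigma$ is empty or a union of Diophantine tori;
\item $A$ is essentially self-adjoint and $\bar A$ obeys the photon bound.
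\end{enumerate}
If they fail, then $A$ has an infinite deficiency index, except possibly when $\Sigma$ has a component of genus at least two, contains no closed orbit, and all zeros of $X|_\Sigma$ are saddles. Outside this case, $A$ is essentially self-adjoint if and only if $p$ is complete.
\end{theorem}

\begin{proof}
Let $p$ be as in Lemma~\ref{lem:generic}. Proposition~\ref{prop:esa} gives (b)$\Rightarrow$(c), and Proposition~\ref{prop:converse} gives (c)$\Rightarrow$(a). If (b) fails, $\Sigma$ contains a zero or a closed orbit. At a zero, $g\neq0$ because $p$ is regular. On a closed orbit, $\bar g\neq0$ by (ii) and Lemma~\ref{lem:exponents}. In both cases (a) fails, by the same lemma.

Suppose that (b) fails and that $X$ has no sink and no source. Then $\Sigma$ has no closed orbit, so it contains a zero. At each zero the linearization of $X|_\Sigma$ has nonzero determinant and trace $-2g\neq0$. A positive determinant would give a sink or a source, so all zeros are saddles. A component containing one of them has negative Euler characteristic. This is the exceptional case. In all other cases Theorem~\ref{thm:escape} applies.
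\end{proof}

\begin{remark}\label{rem:odd}
For odd $m$, the polynomials form a null subset of $\cV_m$. The equivalence of (a)--(c) still holds for every regular $p\in\cP_m$, hence almost everywhere in $\cP_m$, because all three statements fail. Indeed, $H_p$ vanishes nowhere on $S$ and induces an even map of $S$ to itself. This map has even degree, so it is not homotopic to the antipodal map and has a fixed point. That point is a zero of $X$ with $g>0$, so $p$ is not complete. The argument works in any number of modes: no self-adjoint extension of a polynomial of odd degree $m\geq3$ with regular symbol obeys the photon bound.
\end{remark}

\subsection{Weakly coupled Kerr oscillators}

Let $m\geq4$ be even, and let $F(I_1,I_2)$ be a real homogeneous polynomial of degree $m/2$. Let $J$ be a compact interval of positive length such that, for every $\kappa\in J$,
\begin{equation}\label{eq:hyp}
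 \begin{gathered}
 u\mapsto F(u,1-u)+\kappa\ \text{ has a zero in }[0,1],\\
 \text{and all its zeros in $[0,1]$ are simple and lie in }(0,1).
 \end{gathered}
\end{equation}
This excludes only finitely many of the values of $\kappa$ for which $F+\kappa r^m$ changes sign.

\begin{theorem}\label{thm:cantor}
There is an open ball $\cW\subset\cP_m$ around $0$ with the following property. For each $q\in\cW$ there are a set $D_q\subset J$ and a relatively open set $U_q\subset J$, whose union has full measure in $J$, such that every Hamiltonian with principal symbol $F+q+\kappa r^m$
\begin{itemize}
\item is essentially self-adjoint and obeys the photon bound if $\kappa\in D_q$;
\item has deficiency indices $(\infty,\infty)$ if $\kappa\in U_q$.
\end{itemize}
The measure of $D_q$ is positive and tends to $|J|$ as $q\to0$. For almost every $q\in\cW$, the set $U_q$ is dense in $J$.
\end{theorem}

\begin{proof}
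\emph{Step 1: reduction to circle maps.} Choose compact intervals $J''$ and $J'$, with $J$ in the interior of $J''$ and $J''$ in the interior of $J'$, such that \eqref{eq:hyp} holds on $J'$. The zeros $u_i(\kappa)$ are analytic, and $u_i'\neq0$. Write $x_j=\sqrt{2I_j}\sin\theta_j$ and $\xi_j=\sqrt{2I_j}\cos\theta_j$. For $q=0$, the surface $\Sigma$ is the union of the tori $\{I_1=u_i(\kappa)\}\subset S$. By Euler's identity, the orbits on them have slope
\[
 \frac{d\theta_2}{d\theta_1}=\alpha_i(\kappa)=-\frac{u_i(\kappa)}{1-u_i(\kappa)},\qquad\alpha_i'\neq0.
\]
For $q$ in a small ball $\cW$ and $\kappa\in J'$, the symbol is regular and $\Sigma$ consists of nearby graphs over the $\theta$-torus. Following the orbits from $\theta_1=0$ to $\theta_1=2\pi$ gives lifted circle maps $\Pi_{i,\kappa,q}$ in the variable $x=\theta_2/2\pi$. They are analytic in $(x,\kappa,q)$, equal $x+\alpha_i(\kappa)$ at $q=0$, and satisfy $\partial_\kappa\Pi_{i,\kappa,q}\neq0$ if $\cW$ is small. Let $\rho_i(\kappa,q)$ be their rotation numbers.

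Let $D_q$ be the set of $\kappa\in J$ for which all $\rho_i$ are Diophantine, and $U_q$ the set for which $X$ has a sink and a source. The statements on self-adjointness follow from (L1), Proposition~\ref{prop:esa} and Theorem~\ref{thm:escape}.

Shrink $\cW$ so that $|\Pi_{i,\kappa,q}(x)-x-\alpha_i(\kappa)|$ is smaller than the distances between the endpoints of $\alpha_i(J)$, $\alpha_i(J'')$ and $\alpha_i(J')$. Then $\rho_i(J,q)\subset\alpha_i(J'')$. Moreover, for each rational $\varrho=l/n\in\alpha_i(J'')$, the equation $\Pi^n_{i,\kappa,q}(x)=x+l$ has a unique solution
\[
 \kappa=t_{i,\varrho}(x,q)\in J',
\]
which is analytic on $(\R/\Z)\times\cW$. The range of $t_{i,\varrho}(\cdot,q)$ is the set where $\rho_i=\varrho$. If $\kappa$ is a regular value in this range, all periodic points are hyperbolic, and attracting and repelling ones alternate. By Lemma~\ref{lem:exponents} they give a sink and a source. Since each $t_{i,\varrho}(\cdot,q)$ has finitely many critical values, Proposition~\ref{prop:circle} shows that $D_q\cup U_q$ has full measure.

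\emph{Step 2: the measure of $D_q$.} This is a version of Arnold's estimate \cite{Arn}. It suffices to treat one torus. We drop the index $i$ and assume $\alpha'>0$, the other case being symmetric. Let $q_n\to0$. For $\varrho\in\alpha(J)$, let $\kappa_n(\varrho)$ be the smallest $\kappa\in J'$ with $\rho(\kappa,q_n)=\varrho$. These functions are strictly increasing and converge uniformly to the inverse $\kappa_*$ of $\alpha$.

Fix a Diophantine $\varrho$, and conjugate the family $\Pi_{\kappa,q_n}$ by the map that linearizes its member at $\kappa_n(\varrho)$. By (L2), the $\kappa$-derivative of the conjugated family at that parameter tends to $\alpha'(\kappa_*(\varrho))$, uniformly in $x$. A lift within distance $\eps$ of $x\mapsto x+\varrho$ has rotation number within $\eps$ of $\varrho$. Hence $\liminf_n\kappa_n'(\varrho)\geq\kappa_*'(\varrho)$ for almost every $\varrho$. The image of the Diophantine numbers under $\kappa_n$ has measure at least $\int\kappa_n'$, and by Fatou's lemma the lower limit of these integrals is at least $|J|$. The image lies within distance $o(1)$ of $J$. Thus $|D_{q_n}|\to|J|$. Shrinking $\cW$, we get $|D_q|>0$ throughout.

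\emph{Step 3: all resonances open up.} Work with the first torus and fix a rational $\varrho\in\alpha(J'')$. We claim that $t_\varrho(\cdot,q)$ is nonconstant for some $q\in\cW$. First-order perturbation theory at $q=0$ cannot show this for large denominators, because $q$ has only finitely many Fourier modes. We perturb instead around other symbols that share the same torus.

Suppose that $t_\varrho=t_\varrho(q)$ does not depend on $x$. Let $\kappa_0=t_\varrho(0)$, let $T$ be the corresponding torus, and put $L=I_1+\varrho I_2$. Then $F+\kappa_0r^m=Lb_0$, where $b_0$ is a polynomial in $I_1,I_2$ that equals a constant $\beta\neq0$ on $T$. Fix $z_0\in T$ and, for small $\eps$, put
\[
 w(z)=(z\cdot z_0)^2,\qquad b=b_0-\eps r^{m-4}w,\qquad q_0=L(b-b_0)\in\cW.
\]
The symbol $F+q_0+\kappa_0r^m=Lb$ still vanishes on $T$, where its Hamiltonian field is $b\,(\partial_{\theta_1}+\varrho\,\partial_{\theta_2})$. All its orbits on $T$ are closed, so $t_\varrho(q_0)=\kappa_0$. Now consider
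\[
 p_\eta=F+q_0+\eta r^2b+\kappa(\eta)r^m,\qquad\kappa(\eta)=t_\varrho(q_0+\eta r^2b).
\]
By assumption, every orbit $\gamma$ on $T$ continues to a smooth family of closed orbits at infinity of $p_\eta$. Trajectories over them satisfy $z_\eta(t_\eta)=R_\eta z_\eta(0)$ with $R_0=1$. So, at $\eta=0$, the quantity $\lambda(\partial_\eta z_\eta)$ has the same value at both ends. Lemma~\ref{lem:variation} gives $\oint_\gamma(b+\kappa'(0))\,dt=0$. Since $dt=d\theta_1/b$, this reads
\[
 1+\kappa'(0)\ip{1/b}_\gamma=0,
\]
where $\ip\cdot_\gamma$ is the average over $\gamma$ with respect to $\theta_1$. Therefore
\[
 \ip{1/b}_\gamma=\sum_{j\geq0}\eps^j\beta^{-j-1}\ip{w^j}_\gamma
\]
is independent of $\gamma$, for every small $\eps$. The same is then true of all moments $\ip{w^j}_\gamma$, and hence of $\max_\gamma w$. But $w$ attains its maximum on $S$ only at $\pm z_0$. So each of the infinitely many disjoint orbits on $T$ passes through $z_0$ or $-z_0$, which is impossible. The claim follows.

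By analyticity, $t_\varrho(\cdot,q)$ is nonconstant for almost every $q\in\cW$, simultaneously for all $\varrho$. Fix such a $q$. By Proposition~\ref{prop:circle}, every open subinterval of $J$ meets the range of some $t_\varrho(\cdot,q)$. That range is an interval of positive length, so the intersection contains a regular value, which belongs to $U_q$.
\end{proof}

\begin{corollary}\label{cor:no-criterion}
Let $m\geq4$ be even. The space of symmetric two-mode polynomials of degree at most $m$ contains a nonempty open set in which the essentially self-adjoint ones form a nowhere dense set of positive measure. Consequently:
\begin{enumerate}[(i)]
\item the set of essentially self-adjoint polynomials does not agree almost everywhere with any set whose boundary has measure zero, and in particular not with any semialgebraic set;
\item no algorithm that stops after reading finitely many digits of the coefficients decides essential self-adjointness correctly for almost every input.
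\end{enumerate}
\end{corollary}

\begin{proof}
Take $F=(I_1-I_2)(I_1+I_2)^{m/2-1}$ and $J=[-\frac12,\frac12]$. Let $\mathcal O$ be the open set of polynomials with principal symbol $F+q+\kappa r^m$, where $q\in\cW$ and $|\kappa|<\frac12$. Having a sink and a source is an open condition, and by the proof of Theorem~\ref{thm:cantor} it is dense in $\mathcal O$. Positivity of the measure follows from the same theorem and Fubini's theorem.

A set as in (i) would have interior points in $\mathcal O$. An algorithm as in (ii) would answer ``essentially self-adjoint'' on a whole open box in $\mathcal O$. In either case the criterion would be wrong on a nonempty open set.
\end{proof}

\begin{example}[One mode]
For $d=1$, the sphere is a circle and a simple zero of $h$ is a sink or a source. By Lemma~\ref{lem:intertwine} and Theorem~\ref{thm:escape}, a Hamiltonian with regular symbol is essentially self-adjoint exactly when $h$ has no zero. So a semialgebraic criterion does exist for almost every single-mode polynomial. For \eqref{eq:one-mode} we have $h=\kappa+2|\xi|\cos((k-l)\theta+\theta_0)$, and we recover the threshold $\kappa=2|\xi|$ of \cite{FBL}.
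\end{example}

\begin{example}[Two Kerr oscillators]
For \eqref{eq:kerr} we have $F=I_1^2-I_2^2$, and \eqref{eq:hyp} holds for $|\kappa|<1$. There is one torus, with slope $\alpha(\kappa)=-(1-\kappa)/(1+\kappa)$. A rational slope $-l/n$ means that creating $l$ photons in the first mode and $n$ in the second costs no Kerr energy to leading order, along the ray $I_1:I_2=l:n$. Step~3 shows that almost every quartic coupling drives each of these processes, however high its order, on a whole interval of values of $\kappa$.

The simplest resonance can be seen explicitly. For $Q=\xi(a_1^\dag a_2^\dag)^2+\xi^*(a_1a_2)^2$, the torus $\{I_1=I_2\}\subset S$ is invariant. On it the symbol equals $\kappa+\frac12|\xi|\cos(2\theta_1+2\theta_2+\theta_0)$. For $|\kappa|<|\xi|/2$ its zeros form closed orbits on which $g$ is constant and nonzero, and both signs occur. Lemma~\ref{lem:exponents} and Theorem~\ref{thm:escape} give deficiency indices $(\infty,\infty)$. This remains true after adding drives or cubic terms that break the conservation of $a_1^\dag a_1-a_2^\dag a_2$.
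\end{example}

\section{Concluding remarks}\label{sec:concl}

For one mode, the zero-energy set at infinity of a typical polynomial is finite, and each of its points is a route to or from infinity. This is why a threshold decides self-adjointness. For two modes the set is a surface with its own dynamics, and a non-elliptic Hamiltonian can be essentially self-adjoint for arithmetic reasons. Such Hamiltonians have positive measure, but in the regime of Theorem~\ref{thm:cantor} an arbitrarily small change of the coefficients gives them infinite deficiency indices. A Kerr term that makes the leading symbol definite regularizes the model in a stable way. A Kerr term that merely has large coefficients need not do so, and a multimode version of the phase diagrams of \cite{FSBL} will in general have structure on all scales.

Two questions are left open here. The first is the exceptional case in Theorem~\ref{thm:main}. We expect it to have measure zero, so that the photon bound could be dropped from the theorem altogether. By Theorem~\ref{thm:escape}, it would be enough to prove a purely classical statement: for almost every $p\in\cV_m$, if $X|_\Sigma$ has zeros and all of them are saddles, then it has a closed orbit. The second question concerns three or more modes. Corollary~\ref{cor:random} shows that essential self-adjointness is rare in high degree, but we do not know whether, for fixed degree, it holds on a set of non-elliptic polynomials of positive measure.

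\appendix

\section{Proof of Proposition~\ref{prop:circle}}\label{sec:app}

As in \cite{Mat}, we bound the derivative of $\rho$ from below at irrational values. We may restrict $t$ to a compact interval. Fix an interior point $t_0$ with $\rho(t_0)$ irrational, and write $\Pi=\Pi_{t_0}$. There are infinitely many fractions $l/n$ with
\[
 0<\delta:=l-n\rho(t_0)<1/n.
\]
The periodic function $\Delta(x)=\Pi^{-n}(x)+l-x$ is positive. Its mean with respect to an invariant probability measure is $\delta$. We can therefore choose $x$ such that the intervals $Z_j=\Pi^j([x,x+\Delta(x)])$, of length $\Delta(\Pi^jx)$, satisfy
\[
 \sum_{j=1}^n|Z_j|\leq n\delta<1.
\]
Since $\log\Pi'$ is Lipschitz, the maps $\Pi^{n-j}:Z_j\to Z_n$ have uniformly bounded distortion. Thus $(\Pi^{n-j})'\geq c|Z_n|/|Z_j|$ on $Z_j$ for $1\leq j\leq n$.

Suppose that $t>t_0$ and $\rho(t)<l/n$, and put $x_j=\Pi_t^j(x)$. The points $\Pi^{n-j}(x_j)$ increase with $j$, from $\Pi^n(x)$ to $x_n<x+l$. They all lie in $Z_n=[\Pi^n(x),x+l]$. Hence $\Pi(x_{j-1})$ and $x_j$ lie in $Z_j$, and their distance is at least $c'(t-t_0)$. Summing the increments and using the Cauchy--Schwarz inequality, we get
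\[
 |Z_n|\geq cc'(t-t_0)\sum_{j=1}^n\frac{|Z_n|}{|Z_j|}\geq cc'(t-t_0)\,|Z_n|\,\frac n\delta.
\]
So $t-t_0\leq C\delta/n$, with $C=1/(cc')$. For large $n$, the parameter $t=t_0+2C\delta/n$ must therefore satisfy $\rho(t)\geq l/n$, that is,
\[
 \rho(t)-\rho(t_0)\geq\frac\delta n=\frac{t-t_0}{2C}.
\]
In particular $\rho$ is not constant near $t_0$. By continuity, it takes a rational value in every interval.

The monotone function $\rho$ is differentiable almost everywhere, and we have shown that $\rho'>0$ at almost every point where $\rho$ is irrational. Let $E$ be the null set of irrational numbers that are not Diophantine. Since $\rho$ is continuous and monotone, $\int_{\rho^{-1}(E)}\rho'\leq|E|=0$. Hence $\rho^{-1}(E)$ has measure zero.\qed

\end{document}
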